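\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\hG}{\widehat G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Steady-state bifurcation without odd-dimensional fixed point spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\vspace{8mm}
\hfill \textit{A natural question arises: what about the case $4k+2$?}

\hfill \textit{H. Ruan in \cite{ruan}}

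\begin{abstract}
\noindent
A symmetric equilibrium that loses stability in an absolutely irreducible representation gives rise to new equilibria if some fixed point space has odd dimension. Lauterbach and Matthews found finite groups without such a space, all acting in dimensions $4k$. We address two questions raised by their examples. The first is whether equilibria still bifurcate generically. We prove that they do for all but finitely many finite groups in each dimension, and for all finite groups in dimension at most seven. The reason is that the low order jets of a large finite group acquire a circle symmetry, which can be reduced as in a Hamiltonian resonance. The second question is whether an odd-dimensional fixed point space always exists in dimension $4k+2$. It does for solvable groups and in dimension six. In general it does not: a group of order $16320$ acting on $\R^{34}$ is a counterexample.
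\end{abstract}

\section{Introduction}

When a fully symmetric equilibrium loses stability through a zero eigenvalue, the symmetry group generically acts absolutely irreducibly on the kernel of the linearisation \cite{gss}. The standard way to find new equilibria is to restrict to the fixed point space of a subgroup. If this space is a line, the equivariant branching lemma applies. If it has any odd dimension, a degree argument does the same work. We call a representation \emph{even} if the fixed point space of every subgroup has even dimension, so that neither tool is available.

\subsection{Even representations}

A claim of Ize, recorded by Field \cite{field}, was that no absolutely irreducible representation is even. Lauterbach and Matthews \cite{lm} refuted it with three infinite families of finite groups on $\R^4$, and listed further examples found by computer. Their work left two questions.
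\begin{enumerate}
\item[(Q1)] For which even representations do equilibria nevertheless bifurcate generically?
\item[(Q2)] All their examples have dimension $4k$. Is Ize's claim true in dimension $4k+2$?
\end{enumerate}
Generic bifurcation was proved for particular families on $\R^4$ and $\R^8$ in \cite{lm,lauterbach,ls}, in each case by computing the cubic equivariants. Lauterbach and Schwenker \cite{ls} describe the question as open for the other groups in the tables of \cite{lm}. The recent criteria of \cite{ghanem} again rest on the parity of fixed point spaces. Question (Q2) is posed by Ruan \cite{ruan}, who answered it affirmatively for finite solvable groups in dimension six.

Our method comes from the study of the $1{:}1$ resonance by Han{\ss}mann and Hoveijn \cite{hh}, which continues \cite{duistermaat}. There a system without continuous symmetry is replaced by a normal form with an $S^1$-symmetry. The symmetry is reduced by the Hopf mapping, and an analysis by degree shows that finitely many terms decide the problem. We apply this scheme to non-Hamiltonian systems, with the circle supplied by the finite group itself. That the known families lie in Lie groups of positive dimension was observed in \cite{lm}. In \cite{ls} this was exploited for one family and suggested as a general tool.

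Section~\ref{sec:informal} describes the results. Section~\ref{sec:facts} collects facts about equivariant families, and section~\ref{sec:symm} constructs and reduces the circle symmetry. The precise statements are in section~\ref{sec:main} and the proofs in section~\ref{sec:proof}. Section~\ref{sec:disco} indicates what remains to be done.

\subsection{Informal statement of the main theorems}\label{sec:informal}

\begin{theorem}
Consider finite groups acting absolutely irreducibly on $\R^n$.
\begin{enumerate}
\item For each $n$, equilibria bifurcate generically for all but finitely many of these groups.
\item For $n\le7$ there are no exceptions.
\item For $n\equiv2\pmod 4$ an odd-dimensional fixed point space exists if the group is solvable or if $n=6$. It need not exist for $n=34$.
\end{enumerate}
\end{theorem}

\begin{remark}\strut
\begin{enumerate}
\item Part 1 requires no knowledge of the equivariants. It covers all sufficiently large members of every infinite family in a fixed dimension.
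\item Part 2 settles (Q1) up to dimension seven and part 3 settles (Q2). We make no claim about the finitely many groups that part 1 leaves out in each even dimension $n\ge8$.
\item The circle symmetry drives parts 1 and 2. Part 3 is group theory. In dimension $4k+2$ a group that reverses a complex structure cannot be even, and this shows where to look for a counterexample.
\end{enumerate}
\end{remark}

\section{A few facts about equivariant families}\label{sec:facts}

Throughout, $V=\R^n$ with $n\ge2$, and $\Sigma$ is the unit sphere. The finite group $G\subset O(n)$ is absolutely irreducible, that is, it commutes only with real scalars. A \emph{fixed space} is a subspace $\Fix(K)$, where $K$ is a subgroup. Equivariant vector fields are tangent to all fixed spaces.

\subsection{Families and vector fields on the sphere}

A \emph{family} is a germ at $(0,0)$ of a smooth $G$-equivariant mapping $f:V\times\R\to V$ such that
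\[
 D_zf(0,\lambda)=\mu(\lambda)\,\mathrm{Id},\qquad \mu(0)=0,\quad \mu'(0)\ne0 .
\]
For $u\in\Sigma$ the radial equation $r^{-1}\langle f(ru,\lambda),u\rangle=0$ has the form $\mu(\lambda)+O(r)=0$. It therefore has a unique small solution $\lambda(r,u)=O(r)$, smooth up to $r=0$. Put
\[
 X_r(u)=f(ru,\lambda(r,u)).
\]
This is a $G$-equivariant tangent vector field on $\Sigma$. Its zeros correspond to the equilibria of norm $r$ near the bifurcation point.

\begin{definition}
The family $f$ \emph{bifurcates} if $X_r$ has a zero for every sufficiently small $r>0$. The group $G$ has the \emph{Ize property} if, for some $D$, all families whose $D$-jet lies in a certain open and dense set of jets bifurcate.
\end{definition}

A tangent field on a sphere of even dimension has a zero. Hence every family bifurcates unless $G$ is even.

For even groups on $\R^4$ we use fixed planes. Given a fixed plane $\Pi$ and a homogeneous equivariant polynomial field $Y$, let $\phi_Y$ be the angular component of $Y$ on the unit circle of $\Pi$.

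\begin{lemma}\label{lem:plane}
Let $d$ be the least degree in which some $\phi_Y$ is non-zero. Suppose that $\phi_Y$ takes both signs for all $Y$ of degree $d$ outside a proper linear subspace. Then $G$ has the Ize property.
\end{lemma}

\begin{proof}
The angular component of $X_r$ on the circle is $r^d\phi_Y+O(r^{d+1})$, where $Y$ is the term of degree $d$ of $f(\cdot,0)$. For generic $Y$ it changes sign for all small $r$.
\end{proof}

In particular the lemma applies if all $\phi_Y$ of degree $d$ have mean value zero.

\subsection{Normal subgroups of even groups}

\begin{lemma}\label{lem:even}
Let $G$ be even.
\begin{enumerate}
\item We have $G\subset SO(n)$ and $n\ne2$. The group $\pm G$ generated by $G$ and $-1$ is even.
\item Suppose that an abelian normal subgroup $A$ does not act freely on $\Sigma$. Then there is a proper fixed space $W$, of dimension dividing $n$, on which the stabiliser of $W$ acts absolutely irreducibly and evenly.
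\end{enumerate}
In particular, for $n=4$ and $n=6$ all abelian normal subgroups act freely and are cyclic.
\end{lemma}

\begin{proof}
1. Since $n$ is even, an element of determinant $-1$ would have an odd-dimensional fixed space. For $n=2$ absolute irreducibility forces such an element. A subgroup of $\pm G$ that neither lies in $G$ nor contains $-1$ has the form $K=\{\chi(h)h \mid h\in H\}$, with $\chi$ a non-trivial sign character of some $H\subset G$. Then $\Fix(K)\oplus\Fix(H)=\Fix(\ker\chi)$.

2. The kernels of $A$ on its irreducible constituents are conjugate in $G$, and they are non-trivial by assumption. If $B$ is one of them, $W=\Fix(B)$ is the sum of the constituents with kernel $B$. Thus $V$ is the direct sum of the $G$-translates of $W$, and $W\ne V$. An endomorphism of $W$ commuting with the stabiliser extends to an endomorphism of $V$ commuting with $G$, so it is scalar. Fixed spaces in $W$ are fixed spaces in $V$.

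For $n=4$ or $6$ such a $W$ would have dimension two, which part 1 excludes.
\end{proof}

\section{Large groups and $S^1$-symmetry}\label{sec:symm}

\subsection{Continuous symmetry of low order jets}

\begin{lemma}\label{lem:limit}
Let $G_j\subset O(n)$ be finite groups with $|G_j|\to\infty$. After passing to a subsequence and conjugating, all $G_j$ lie in a compact group $\hG$ with the following properties.
\begin{enumerate}
\item The identity component of $\hG$ is a non-trivial torus $\T$.
\item Let $D$ be given. For large $j$ the group $G_j$ meets every component of $\hG$, and every $G_j$-equivariant polynomial field of degree at most $D$ is $\hG$-equivariant.
\end{enumerate}
\end{lemma}

\begin{proof}
A subsequence converges in the Hausdorff metric to a closed subgroup $\hG$. By \cite{mz}, a subgroup lying close enough to a compact subgroup of a Lie group is conjugate into it by an element close to the identity. So we may assume that $G_j\subset\hG$ and still $G_j\to\hG$. In particular $\hG$ is infinite.

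By Jordan's theorem the $G_j$ have abelian subgroups of bounded index. A limit of these is a closed abelian subgroup of finite index in $\hG$, which proves 1.

The first assertion of 2 follows from $G_j\to\hG$. If the second failed, there would be $G_j$-equivariant fields of norm one orthogonal to the $\hG$-equivariant fields, for infinitely many $j$. A limit of these would be $\hG$-equivariant, a contradiction.
\end{proof}

\subsection{Reduction of the $S^1$-symmetry}\label{sec:reduction}

Now let $\hG$ be absolutely irreducible, with identity component a non-trivial torus $\T$. The weights of $\T$ form one $\hG$-orbit. They are therefore non-zero and have equal length in an invariant norm. Fix a weight $\alpha$ and let $U\subset V$ be the real isotypic component of $\pm\alpha$. No other multiple of $\alpha$ is a weight, so $U=\Fix(\ker\alpha)$.

We give $U$ the complex structure for which $t\in\T$ acts as the scalar $\alpha(t)$. This is the circle action of the $1{:}1{:}\cdots{:}1$ resonance, and its reduced phase space is the projective space $P(U)$.

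The stabiliser $M$ of $U$ acts on $U$ by unitary and antiunitary mappings. As in lemma~\ref{lem:even}, it acts absolutely irreducibly. Hence the subgroup $M^0$ of elements that are unitary on $U$ has index two. Moreover $M^0$ is irreducible over $\C$, because its commutant is the complexification of the commutant of $M$.

\begin{lemma}\label{lem:W}
There is an odd-dimensional fixed space $W\subset U$ of $\hG$ that is fixed pointwise by some $\kappa\in M\setminus M^0$.
\end{lemma}

\begin{proof}
We combine Symonds' form of Brauer induction \cite{symonds} with a parity count. The finite group $M/\T$ acts on $P(U)$. Choose an invariant triangulation in which each simplex is fixed pointwise by its stabiliser \cite{illman}. The stabiliser $M^0_s$ of a simplex $s$ acts on all lines belonging to $s$ by one character $\beta_s$. Let $U_s\subset U$ be the full $\beta_s$-eigenspace.

The fixed set of $g\in M^0$ in $P(U)$ is the disjoint union of the projectivised eigenspaces of $g$. Their Euler characteristics are the multiplicities of the eigenvalues. Hence
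\[
 \operatorname{tr}(g|_U)=\sum_{gs=s}(-1)^{\dim s}\beta_s(g).
\]
The right hand side is a signed sum of induced characters, one for each $M^0$-orbit $[s]$. Taking the inner product with the irreducible character of $U$ gives
\[
 1=\sum_{[s]}(-1)^{\dim s}\dim_\C U_s .
\]
The group $M/M^0$ acts on these orbits as an involution preserving $\dim_\C U_s$. So some simplex $s$ with $\dim_\C U_s$ odd is fixed by an antiunitary $\kappa$.

On a complex line that it preserves, $\kappa$ is a reflection. Thus $\beta_s(\kappa^2)=1$, and $\kappa$ is an antilinear involution of $U_s$. Since $M_s^0=\T\cdot\ker\beta_s$, we have $U_s=\Fix(\ker\beta_s)$. The space $W=U_s\cap\Fix(\kappa)$ has real dimension $\dim_\C U_s$.
\end{proof}

\subsection{The Hopf mapping}\label{sec:hopf}

On $\C^2$ the reduction can be made explicit. As in \cite{hh} we use the invariants
\[
 I_1=\tfrac12(|x_1|^2+|x_2|^2),\qquad I_2=\tfrac12(|x_1|^2-|x_2|^2),\qquad I_3+iI_4=\bar x_1x_2,
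\]
which satisfy $I_1^2=I_2^2+I_3^2+I_4^2$. Unitary mappings act on $(I_2,I_3,I_4)$ by rotations, and antiunitary mappings by isometries of determinant $-1$.

An antiunitary mapping that induces a reflection is complex conjugation in suitable unitary co-ordinates. Its fixed space is a plane $\Pi$. The unit circle of $\Pi$ doubly covers the great circle in the mirror of the reflection.

\section{Generic bifurcation and fixed point spaces}\label{sec:main}

We now state the main theorems. In all three, $G\subset O(n)$ is finite and absolutely irreducible.

\begin{theorem}\label{the:large}
For each $n$ there is a number $\nu(n)$ such that $G$ has the Ize property whenever $|G|>\nu(n)$. Equivalently, only finitely many conjugacy classes of such groups in $O(n)$ can lack the Ize property.
\end{theorem}

\begin{theorem}\label{the:low}
If $n\le7$, then $G$ has the Ize property.
\end{theorem}

\begin{theorem}\label{the:4k2}
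Let $n\equiv2\pmod4$.
\begin{enumerate}
\item If $G$ is solvable or $n=6$, then $G$ is not even.
\item Let $q=4^e$ with $e\ge2$. There is an even absolutely irreducible group $SL_2(q)\rtimes\Z_4$ in dimension $n=2(q+1)$. For $q=16$ it has order $16320$ and $n=34$.
\end{enumerate}
\end{theorem}

\section{Proof of the main theorems}\label{sec:proof}

The argument has five steps.
\begin{enumerate}
\item[1)] Show that generic $\hG$-equivariant jets have non-degenerate circles of zeros, with bounds of an order that depends only on $\hG$.
\item[2)] Show that a zero survives when $\hG$ is broken to $G$ at higher order. This proves theorem~\ref{the:large}.
\item[3)] Treat all groups on $\R^4$ by reduction to the $2$-sphere.
\item[4)] Treat solvable groups and dimension six.
\item[5)] Construct the counterexample.
\end{enumerate}

\subsection{Finite determinacy}

We keep the notation of section~\ref{sec:reduction} and assume $n\ge4$. For $u\in\Sigma\cap W$ the $\T$-orbit of $u$ is the circle $e^{i\theta}u$. Its normal space in $\Sigma$ is
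\[
 \cN_u=\{u,iu\}^\perp\subset V .
\]
For a tangent field $Y$ on $\Sigma$, let $A_Y(u):\cN_u\to\cN_u$ be the derivative $DY(u)$ followed by orthogonal projection onto $\cN_u$. Put
\[
 \gamma_Y(u)=|Y(u)|+\min_{v\in\cN_u,\ |v|=1}|A_Y(u)v| .
\]
This function is Lipschitz on $\Sigma\cap W$, with a constant controlled by the $C^2$-norm of $Y$.

The next proposition plays the role of Field's determinacy theorems \cite{field}. We give a direct proof by a quantitative transversality argument in the spirit of \cite{yomdin}. What matters is that $N$ does not depend on $Y_r$.

\begin{proposition}\label{pro:det}
There are an integer $N$ and homogeneous $\hG$-equivariant polynomial fields $E_1,\dots,E_m$, of degrees $k_i\ge2$ and tangent to $\Sigma$, with the following property. Let $Y_r$, $0<r\le1$, be $\hG$-equivariant tangent fields on $\Sigma$, bounded in $C^2$. Then for almost every $c\in\R^m$ the fields
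\[
 Y_{r,c}=Y_r+\sum_i c_ir^{k_i}E_i
\]
satisfy $\gamma_{Y_{r,c}}\ge r^N$ on $\Sigma\cap W$ for all sufficiently small $r=2^{-l}$.
\end{proposition}

We prepare the proof by stratifying $W$. The isotropy group of $u\in\Sigma\cap W$ lies in $M$ and contains $\kappa$ and $\ker\alpha$. Its elements in $M^0$ have the eigenvalue $1$ on $U$, and modulo $\ker\alpha$ there are only finitely many such elements. So only finitely many isotropy groups occur.

Let $W_1,\dots,W_p\subset W$ be their fixed spaces, in order of non-decreasing dimension. Put $\Sigma_j=\Sigma\cap(W_1\cup\dots\cup W_j)$. On $\Sigma_j\setminus\Sigma_{j-1}$ the isotropy group is a constant group $H_j$ with fixed space $W_j$. There we write $T_u=W_j\cap u^\perp$. As $\kappa$ reverses $iu$, we have $T_u\subset\cN_u$.

\begin{lemma}\label{lem:inverse}
The $E_i$ and a constant $a\ge1$ can be chosen such that the following holds. For $u\in\Sigma_j\setminus\Sigma_{j-1}$ there is a linear mapping $R_u:T_u\times\R\to\R^m$ for which $c=R_u(v,t)$ and $E=\sum c_iE_i$ satisfy
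\[
 E(u)=v,\qquad A_E(u)=t\,\mathrm{Id}.
\]
Moreover $\|R_u\|\le C\dist(u,\Sigma_{j-1})^{-a}$, where the distance to the empty set is taken to be $1$.
\end{lemma}

\begin{proof}
For equivariant $Y$ the pair $(Y(u),A_Y(u))$ lies in $T_u\times\operatorname{End}_{H_j}(\cN_u)$. Every pair $(v,B)$ in this space is attained by a smooth equivariant field. Indeed, take the tangential part of $x\mapsto v+Bx$ on a slice at $u$ and extend it by the slice theorem. By $C^1$-approximation, averaging and tangential projection, polynomial fields attain all pairs as well.

The equivariant polynomial fields orthogonal to the position vector form a finitely generated graded module over the ring of invariants. Let the $E_i$ be homogeneous generators of this module, together with their products with homogeneous generators of the ring. By the Leibniz rule these span all $1$-jets of the module at every point. Their degrees are at least two by absolute irreducibility.

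Thus the linear mapping $c\mapsto(E(u),A_E(u))$ has image $T_u\times\operatorname{End}_{H_j}(\cN_u)$. Its rank is constant on $\Sigma_j\setminus\Sigma_{j-1}$, so its pseudo-inverse is continuous and semi-algebraic there. Let $R_u$ be the restriction of the pseudo-inverse to $T_u\times\R\,\mathrm{Id}$. The bound is the {\L}ojasiewicz inequality \cite[section 2.6]{bcr}.
\end{proof}

\begin{proof}[Proof of proposition~\ref{pro:det}]
Restrict $c$ to a cube $Q$. Constants may depend on $Q$ and on the $C^2$-bound, but exponents will not. We prove the assertion on $\Sigma_j$, with an exponent $N_j$, by induction on $j$. We start from $\Sigma_0=\emptyset$ and $N_0=0$.

By the induction hypothesis and the Lipschitz property, for almost every $c$ and small dyadic $r$ we have $\gamma_{Y_{r,c}}\ge r^{N_{j-1}+1}$ within distance $r^{N_{j-1}+1}$ of $\Sigma_{j-1}$. Let $\Omega_r$ be the remaining part of $\Sigma\cap W_j$. Put
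\[
 b=\max_i k_i+a(N_{j-1}+1),\qquad N_j=n(bn+1),\qquad \eps=r^{N_j},
\]
and $\delta=\dim W_j-1$. Choose an $\eps$-dense subset of $\Omega_r$ with $O(\eps^{-\delta})$ points. If $\gamma_{Y_{r,c}}<\eps$ somewhere on $\Omega_r$, then $\gamma_{Y_{r,c}}(u)\le C\eps$ at one of these points $u$.

Fix such a point $u$. Dividing the components of $R_u$ by $r^{k_i}$ gives a linear mapping $R$ of norm $O(r^{-b})$. Replacing $c$ by $c+R(v,t)$ adds $v$ to $Y_{r,c}(u)$ and adds $t\,\mathrm{Id}$ to $A=A_{Y_{r,c}}(u)$.

The inequality $\gamma\le C\eps$ confines $v$ to a ball of radius $C\eps$. As long as the parameter stays in $Q$, it also forces $\det(A+t\,\mathrm{Id})=O(\eps)$. This determinant is monic in $t$ of degree $n-2$, so $t$ lies in a set of length $O(\eps^{1/n})$. By Fubini's theorem the set of $c\in Q$ with $\gamma_{Y_{r,c}}(u)\le C\eps$ has measure
\[
 O\bigl(r^{-b(\delta+1)}\eps^{\delta+1/n}\bigr).
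\]
Summing over the points $u$, the excluded set has measure $O(r^{-bn}\eps^{1/n})=O(r)$. This is summable over dyadic $r$, and the Borel--Cantelli lemma completes the induction step. Take $N=N_p$.
\end{proof}

\subsection{Breaking the circle symmetry}

\begin{proof}[Proof of theorem~\ref{the:large}]
There are only finitely many conjugacy classes of subgroups of $O(n)$ of a given order, so the two formulations are equivalent. Suppose that there are groups $G_j$ without the Ize property such that $|G_j|\to\infty$. They are even, so $n\ge4$. Lemma~\ref{lem:limit} provides a group $\hG$, which is absolutely irreducible because it contains the $G_j$.

Take $W$, $\kappa$, $N$ and the $E_i$ as above, and put $D=\max(2N,k_1,\dots,k_m)$. Fix $G=G_j$ with $j$ so large that lemma~\ref{lem:limit} applies in degree $D+1$. We show that $G$ has the Ize property after all.

For a $G$-equivariant family $f$, let $Y_r$ be the Taylor polynomial of degree $D$ in $r$ of the field $X_r$. It depends only on the $(D+1)$-jet of $f$, and it does so semi-algebraically. This jet is $\hG$-equivariant, hence so is $Y_r$. Moreover
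\begin{equation}\label{eq:close}
 \|X_r-Y_r\|_{C^1}=O(r^{2N+1}).
\end{equation}

Call a jet \emph{good} if $\gamma_{Y_r}\ge r^N$ on $\Sigma\cap W$ for arbitrarily small values of $r$. For a given jet these values form a semi-algebraic set, so for a good jet the inequality holds for all small $r$. By the Tarski--Seidenberg theorem the good jets form a semi-algebraic set.

Adding $\sum c_iE_i$ to $f$ does not change the radial equation, so it replaces $Y_r$ by $Y_{r,c}$. By proposition~\ref{pro:det} and Fubini's theorem almost every jet is good. A semi-algebraic set of full measure has dense interior. It remains to show that a family with a good jet bifurcates.

The field $Y_r$ is tangent to the even-dimensional sphere $\Sigma\cap W$, so it has a zero $u$ there. For small $r$ we get $\|A_{Y_r}(u)^{-1}\|\le r^{-N}$. The group $G$ contains an element $\kappa'$ of the component $\kappa\T$. This element acts on the circle $\T u$ as a reflection, so it fixes a point $u'\in\T u$ and reverses $iu'$. By $\T$-equivariance, $u'$ is a zero of $Y_r$ with the same bound.

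Both $X_r$ and $Y_r$ are tangent to the sphere $\Sigma'=\Sigma\cap\Fix(\kappa')$. Its tangent space at $u'$ is orthogonal to $iu'$, hence contained in $\cN_{u'}$. So $u'$ is a non-degenerate zero of $Y_r$ on $\Sigma'$, and the inverse of the derivative has norm at most $r^{-N}$. The fields $Y_r$ are bounded in $C^2$. By \eqref{eq:close} and the contraction principle, $X_r$ has a zero on $\Sigma'$ within distance $O(r^{N+1})$ of $u'$.
\end{proof}

\subsection{Dimension four}

\begin{proposition}\label{pro:four}
Every even $G\subset O(4)$ has the Ize property.
\end{proposition}

We prove this in four lemmas. Throughout this subsection $G$ is even.

\begin{lemma}
The group $G$ preserves an orthogonal complex structure up to sign.
\end{lemma}

\begin{proof}
As $G\subset SO(4)$, we have $\Lambda^2V=V_+\oplus V_-$, and the traceless symmetric matrices form $V_+\otimes V_-$. By absolute irreducibility none of these spaces contains a non-zero invariant vector. Every line in $V_\pm$ is spanned by a complex structure. So it suffices to exclude that $V_+$ and $V_-$ are both irreducible.

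In that case the images $G_\pm\subset SO(3)$ are among $A_4$, $S_4$, $A_5$. Let $B_\pm$ be the intersections of the image of $G$ in $G_+\times G_-$ with the two factors. Then $G_+/B_+\cong G_-/B_-$. A non-trivial normal subgroup of $A_4$, $S_4$ or $A_5$ contains a four-group and has index at most six. Hence $B_+$ and $B_-$ both contain four-groups, or both are trivial.

In the first case, after identifying $V$ suitably with the quaternions, $\pm G$ contains the left and right multiplications by $i$ and $j$. The conjugations by $i$ and $j$ have a line as common fixed space.

In the second case $V_+$ and $V_-$ are non-isomorphic irreducible rotation representations of one group, which must be $A_5$. The faithful irreducible representations of $SL_2(5)$ are quaternionic, so $\pm G=A_5\times\{\pm1\}$. Then $A_4$ fixes a line. Both cases contradict lemma~\ref{lem:even}.
\end{proof}

So $V=\C^2$, the unitary elements form a subgroup $G^0$ of index two, and section~\ref{sec:hopf} applies. Let $\Gamma^0\subset\Gamma\subset O(3)$ be the groups induced by $G^0\subset G$ on $(I_2,I_3,I_4)$. Since $V\otimes\C$ is irreducible of degree four, $G$ has no abelian subgroup of index two. Hence $\Gamma^0$ is not cyclic, and in Schoenflies notation $\Gamma$ is one of
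\[
 D_{lh},\ D_{ld}\ (l\ge2),\qquad T_d,\ T_h,\ O_h,\ I_h .
\]
All of these contain reflections. We shall use the following observation.
\begin{itemize}
\item[($*$)] If $1\ne h\in G^0$ has the eigenvalue $1$, then the axis of the rotation induced by $h$ lies in no mirror of $\Gamma$.
\end{itemize}
Otherwise an element of $G$ over the reflection would preserve the complex line $\Fix(h)$, and the two elements would have a real line as common fixed space.

\begin{lemma}
If $\Gamma=D_{lh}$ or $D_{ld}$, then $G$ has the Ize property.
\end{lemma}

\begin{proof}
Some mirror contains a $\Gamma$-invariant axis. Choose co-ordinates in which this is the $I_2$-axis and complex conjugation belongs to $G$. Put $\Pi=\R^2$.

The diagonal unitary elements form a normal subgroup $A$ of index four. By lemma~\ref{lem:even} it is generated by an element $\diag(\eta,\eta^\rho)$, with $\eta$ a primitive $m$th root of unity. An element of $G^0$ interchanges the co-ordinate lines, so $\rho^2\equiv1\pmod m$. The irreducible representation $V\otimes\C$ is induced from a character of $A$. Therefore the four conjugates of that character are distinct, that is, $\rho\not\equiv\pm1$.

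If $m$ were odd, a Sylow $2$-subgroup would have order four and act by the regular representation, fixing a line. So $m$ is even, $-1\in G$, and all equivariants have odd degree.

If $\rho\equiv\pm3$, then $m$ divides $8$ and $G$ is a $2$-group. Its abelian normal subgroups are all cyclic, so it has a cyclic subgroup of index at most two \cite[theorem 5.4.10]{gorenstein}. This is impossible, hence $\rho\not\equiv\pm3$.

A cubic monomial field has a weight $(w_1,w_2)$ under the diagonal torus, with $|w_1|+|w_2|\le4$ and $w_1+w_2$ even. It is $A$-equivariant only if $w_1+\rho w_2\equiv0\pmod m$. If $w_1$ and $w_2$ were odd, this would give $\rho\equiv\pm1$ or $\pm3$. So all cubic equivariants commute with $\diag(1,-1)$, which is a reflection of $\Pi$. Consequently their $\phi_Y$ have mean zero. The gradient of the invariant $I_2^2$ has $\phi_Y\ne0$, and lemma~\ref{lem:plane} applies.
\end{proof}

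In the remaining cases $\Gamma^0$ is $A_4$, $S_4$ or $A_5$. Let $k$ be the order of the group of scalars in $G^0$.

\begin{lemma}
The number $k$ is even. If $\Gamma^0=A_4$, then $k=6$ or $k\ge10$. If $\Gamma^0=S_4$, then $k\ge10$. If $\Gamma^0=A_5$, then $k\ge14$.
\end{lemma}

\begin{proof}
The commutator subgroup of $G^0$ lies in $SU(2)$. In the three cases it is the quaternion group $Q_8$, the binary tetrahedral group and the binary icosahedral group, respectively. It contains $-1$, so $k$ is even.

Suppose it contains an element whose order is $3$, $4$ or $5$ and divides $k$. Then a scalar multiple of that element lies in $G^0$ and has the eigenvalue $1$. All rotation axes of $T_d$, $O_h$, $I_h$ lie in mirrors, and so do the two-fold axes of $T_h$. By ($*$) we obtain $4\nmid k$ in all cases, $3\nmid k$ for $S_4$ and $A_5$, and $5\nmid k$ for $A_5$.

It remains to exclude $k=2$. In that case the determinant is a character of $\Gamma^0$.
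\begin{itemize}
\item If it is trivial, then $G^0\subset SU(2)$ acts trivially on one of $V_\pm$. There $G$ acts by a rotation group of order at most two, and has an invariant vector. This is impossible.
\item If it is non-trivial and $\Gamma^0=S_4$, an element over a transposition has eigenvalues $\pm1$. This contradicts ($*$).
\item If it is non-trivial and $\Gamma^0=A_4$, an element of order three has the eigenvalue $1$, so $\Gamma=T_h$ by ($*$). An antiunitary element over $-\mathrm{Id}$ commutes with $\Gamma^0$ but replaces the determinant by its complex conjugate. This is impossible for a character of order three. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}
If $\Gamma$ is $T_d$, $T_h$, $O_h$ or $I_h$, then $G$ has the Ize property.
\end{lemma}

\begin{proof}
Choose a mirror containing a two-fold axis. Take co-ordinates in which complex conjugation lies over it, and put $\Pi=\R^2$.

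The tangential part of a field $Y$ that commutes with $G$ and with $S^1$ reduces to a $\Gamma$-equivariant field on the $2$-sphere. The half-turn about the chosen axis reverses the great circle in the mirror. Hence $\phi_Y$ has mean zero.

Under $S^1$, a field of degree $d$ has frequencies between $-d-1$ and $d-1$. For an equivariant field only multiples of $k$ occur. So all equivariants of degree at most $k-2$ commute with $S^1$.

\emph{The case $k\ge10$.} The groups $T_d$, $T_h$, $O_h$ have an invariant of degree four in $I$ that is not constant on the great circle, namely the sum of the fourth powers of the co-ordinates along the axes of the cube. For $I_h$ the sum of the sixth powers of the projections on the five-fold axes serves the same purpose. The gradients on $\C^2$ have degrees $7$ and $11$, which are at most $k-2$. Lemma~\ref{lem:plane} applies.

\emph{The case $k=6$, $\Gamma^0=A_4$.} Cubic equivariants commute with $S^1$, so we may assume that all of them have $\phi_Y=0$. A quintic equivariant is the sum of two equivariants, one commuting with $S^1$ and one antiholomorphic. An antiholomorphic quintic field can be written uniquely as
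\[
 \nabla\operatorname{Re}S+\overline{P(x)}\,(-\bar x_2,\bar x_1),
\]
with a binary sextic $S$ and a binary quartic $P$.

The group $G^0$ is generated by the scalars, by $Q_8$, and by an element $e^{i\theta}t$ with $t\in SU(2)$ of order three. Here $\omega=e^{6i\theta}$ is a cube root of unity. The field above is $G^0$-equivariant if and only if $S$ and $P$ are $Q_8$-invariant and
\[
 S\circ t=\omega^{-1}S,\qquad P\circ t=\omega^{-1}P .
\]
The $Q_8$-invariant sextics are the multiples of the octahedral form. It is $t$-invariant and its roots lie on the two-fold axes. The $Q_8$-invariant quartics are spanned by the two tetrahedral forms, on which $t$ acts by the two primitive cube roots of unity. So the $G^0$-equivariant antiholomorphic quintics form a complex line. The $G$-equivariant ones form the real line where the coefficients are real.

If $\omega=1$, this line is spanned by $\nabla\operatorname{Re}S$. The restriction of $S$ to the unit circle of $\Pi$ is non-zero and has a root, so it is not constant. Thus some quintic $\phi_Y$ is non-zero, and all have mean zero.

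If $\omega\ne1$, the line is spanned by a field with $\phi_Y=P|_\Pi$. The roots of $P$ form a $\Gamma$-invariant tetrahedron, so $\Gamma=T_d$ and the mirror passes through a root. Every equivariant field on the $2$-sphere vanishes there, because the root lies on a three-fold axis. So all quintic $\phi_Y$ vanish at the corresponding point of $\Pi$. The zero is simple for $P$, and hence for all $Y$ outside a proper subspace.

In both cases lemma~\ref{lem:plane} applies.
\end{proof}

These lemmas prove proposition~\ref{pro:four}.

\subsection{Solvable groups and dimension six}

For $n\equiv2\pmod4$ the Pfaffian has odd degree. Hence an orthogonal mapping that anticommutes with an invertible skew-symmetric mapping has determinant $-1$. It cannot belong to an even group.

\begin{lemma}\label{lem:fitting}
Let $n\equiv2\pmod4$ and let $G$ be even with $-1\in G$. If all abelian normal subgroups act freely, then the Fitting subgroup $F$ of $G$ is $\{\pm1\}$.
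\end{lemma}

\begin{proof}
Suppose that an abelian normal subgroup has order greater than two, and let $h$ generate it. Then $h-h^{-1}$ is skew-symmetric and invertible. The characters of $\langle h\rangle$ on $V\otimes\C$ are faithful, are closed under complex conjugation, and form one $G$-orbit. So some element of $G$ inverts $h$ and anticommutes with $h-h^{-1}$. This is impossible, hence all abelian normal subgroups lie in $\{\pm1\}$.

In particular the centre of $F$ is $\{\pm1\}$, and $F$ is a $2$-group. Suppose that $F$ is larger than its centre. Its irreducible constituents on $V\otimes\C$ have a common degree, which is a power of two, exceeds one and divides $n$. This degree is therefore two.

The constituents are monomial, so $[F,F]$ is abelian and hence equal to $\{\pm1\}$. Thus $F$ is extraspecial with a faithful irreducible representation of degree two, and has order eight. The dihedral group has a characteristic cyclic subgroup of order four, which we have excluded. The quaternion group requires $4\mid n$.
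\end{proof}

\begin{proof}[Proof of theorem~\ref{the:4k2}, part 1]
Suppose that $G$ is solvable and even, with $n\equiv2\pmod4$ minimal. We may assume $-1\in G$. An even divisor of $n$ is again $2$ modulo $4$. By minimality and lemma~\ref{lem:even}, abelian normal subgroups therefore act freely, and so $F=\{\pm1\}$. In a solvable group $F$ contains its centraliser. This gives $G=\{\pm1\}$, which is reducible.

Now let $n=6$, and let $G$ be even with $-1\in G$. Again $F=\{\pm1\}$. The generalised Fitting subgroup contains its centraliser. Hence the product $E$ of the quasi-simple subnormal subgroups is non-trivial and has centraliser $\{\pm1\}$. The real irreducible constituents of $E$ on $V$ are conjugate and have dimension $3$ or $6$.

\emph{$E$ is irreducible, but not absolutely.} Its commutant is $\C$, and some element of $G$ reverses the complex structure. This is excluded by the Pfaffian.

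\emph{$E$ is absolutely irreducible.} A tensor factor of degree two would be symplectic, and its product with a factor of degree three is not orthogonal. So $E$ is quasi-simple. The only quasi-simple groups with a faithful absolutely irreducible real representation of degree six are $PSL_2(7)$, $A_7$ and $PSU_4(2)$, each with one such representation \cite{lindsey,hm}. The first two act by the deleted permutation representation on seven points, and a point stabiliser fixes a line. The third is the rotation subgroup of the Weyl group $W(E_6)$, and the rotation subgroup of $W(D_5)$ fixes a line.

\emph{$V=V_1\oplus V_2$ with $\dim V_i=3$.} Then $E$ is $A_5\times A_5$ or $A_5$. In the first case a factor has a three-dimensional fixed space. In the second case irreducibility gives $G/\{\pm1\}=S_5$, and the elements over odd permutations interchange $V_1$ and $V_2$. Take $h\in E$ of order five, and $g\in G$ over a $4$-cycle normalising $\langle h\rangle$. Then $g^2=\pm t$, where $t\in E$ is an involution inverting $h$. If $g^2=t$, then $\Fix(g)$ is isomorphic to the axis of $t$ in $V_1$. If $g^2=-t$, then $\Fix\langle h,g\rangle$ is isomorphic to the axis of $h$ in $V_1$.

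Each case contradicts evenness.
\end{proof}

\begin{proof}[Proof of theorem~\ref{the:low}]
For odd $n$ the space $V$ itself is an odd-dimensional fixed space. For $n=2$ and $n=6$ no group is even. Proposition~\ref{pro:four} covers $n=4$.
\end{proof}

\subsection{The counterexample}

Let $q=q_0^2$, where $q_0\ge4$ is a power of two, and put $L=SL_2(q)$. Let $\varphi$ be the automorphism of $L$ of order two induced by $x\mapsto x^{q_0}$. Define
\[
 G=L\rtimes\langle y\rangle ,
\]
where $y$ has order four and acts as $\varphi$. The element $z=y^2$ is central.

Let $\vartheta$ be a faithful character of $\mathbb F_q^\times$, and let $\psi_\vartheta$ be the corresponding principal series character of $L$. It is irreducible, with the values
\[
\begin{array}{c|cccc}
 \text{element} & 1 & \text{involution} & \diag(x,x^{-1}),\ x\ne1 & \text{order}>1\text{ dividing }q+1\\ \hline
 \psi_\vartheta & q+1 & 1 & \vartheta(x)+\vartheta(x)^{-1} & 0
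\end{array}
\]
Being real-valued and of odd degree, it is afforded by a real representation $V_1$. Let $z$ act on $V_1$ as $-1$, and induce from $L\times\langle z\rangle$ to $G$. This gives
\[
 V=V_1\oplus V_2,\qquad \dim V=2(q+1).
\]
The character of $L$ on $V_2$ is $\psi_{\vartheta^{q_0}}$. It is a Galois conjugate of $\psi_\vartheta$. It differs from $\psi_\vartheta$ because $q_0\not\equiv\pm1\pmod{q-1}$. Hence $V$ is absolutely irreducible, and it is clearly faithful.

\begin{proof}[Proof of theorem~\ref{the:4k2}, part 2]
Let $K\subset G$ be a subgroup. If $z\in K$, then $\Fix(K)=0$. If $K\subset L\times\langle z\rangle$, then $K$ has fixed spaces of equal dimension in $V_1$ and $V_2$, because the two characters are Galois conjugate.

In the remaining case $K_0=K\cap(L\times\langle z\rangle)$ has index two in $K$. The other coset interchanges $V_1$ and $V_2$, so $\Fix(K)$ is isomorphic to the fixed space of $K_0$ in $V_1$. As $z\notin K$, the group $K_0$ is the graph of a homomorphism $\chi:H\to\langle z\rangle=\{\pm1\}$ on a subgroup $H\subset L$. Thus
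\[
 \dim\Fix(K)=\langle\psi_\vartheta|_H,\chi\rangle .
\]

Let $g=sy^{\pm1}$, with $s\in L$, be any element of $2$-power order in $K\setminus K_0$. Then $g^2=tz$, where $t=s\varphi(s)$ has $2$-power order. The Sylow $2$-subgroups of $L$ are elementary abelian, and $t\ne1$ because $z\notin K$. So $t$ is an involution in $H$ with $\chi(t)=-1$.

By Dickson's classification \cite[II.8.27]{huppert}, a subgroup of $L$ of even order is one of the following.
\begin{enumerate}
\item[(a)] A group $SL_2(q')$ with $q'\ge4$.
\item[(b)] A group $B\rtimes C$, with $B$ an elementary abelian $2$-group and $C\ne1$ a cyclic group of odd order acting on $B$ without non-trivial fixed points.
\item[(c)] An elementary abelian $2$-group.
\item[(d)] A dihedral group of order $2m$, with $m>1$ dividing $q-1$.
\item[(e)] A dihedral group of order $2m$, with $m>1$ dividing $q+1$.
\end{enumerate}

In cases (a) and (b) all involutions lie in the commutator subgroup. This contradicts $\chi(t)=-1$.

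In case (c) the character table gives $\langle\psi_\vartheta|_H,\chi\rangle=q/|H|$. This is even unless $|H|=q$. If $|H|=q$, then $K$ maps isomorphically onto a Sylow $2$-subgroup of $G/\langle z\rangle=L\rtimes\langle\varphi\rangle$. That subgroup contains a conjugate of $\varphi$. The corresponding $g\in K\setminus K_0$ has $t=1$, a contradiction.

In case (d) the element $g$ normalises the cyclic subgroup of order $m$. Comparing eigenvalues shows that it acts there by the power $\pm q_0$. So $g^2$ acts by the power $q\equiv1\pmod m$. But $g^2$ acts as $t$, by inversion. As $m>1$ is odd, this is a contradiction.

In case (e) the character $\chi$ is the sign character of the dihedral group, and
\[
 \langle\psi_\vartheta|_H,\chi\rangle=\frac{q+1-m}{2m}=\frac12\Bigl(\frac{q+1}{m}-1\Bigr).
\]
Every prime divisor of the odd number $q+1=q_0^2+1$ is $1$ modulo $4$. Hence so is $(q+1)/m$, and the multiplicity is even.

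Thus all fixed spaces have even dimension.
\end{proof}

\section{Discussion}\label{sec:disco}

The examples of \cite{lm,lauterbach,ls} come in infinite families, and theorem~\ref{the:large} explains why equilibria were found in each of them. To any given order, a sufficiently large group cannot be told apart from a group containing a torus. The reduced system then has a circle of equilibria that the finite group reflects. Two points of such a circle are fixed by the reflection, and they persist when the continuous symmetry is broken.

Our proof gives no value for $\nu(n)$ when $n\ge8$ is even, since the limit group is obtained by compactness. In dimension four the Hopf mapping makes the argument explicit, and jets of degree at most eleven suffice. An effective bound in higher dimensions would reduce (Q1), for each $n$, to an explicit finite list of groups.

The counterexample extends to other dimensions. If $G$ is even on $V$, then the wreath product $G\wr S_j$ is even on $V^j$, because each of its fixed spaces is isomorphic to a direct sum of fixed spaces of $G$. The wreath product is also absolutely irreducible. So even groups exist in all dimensions $34j$. Applied to the solvable groups of \cite{lm}, the same construction and theorem~\ref{the:4k2} show that even absolutely irreducible finite solvable groups exist precisely in the dimensions divisible by four.

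The least dimension of the form $4k+2$ that carries an even group lies between $10$ and $34$. We have not determined it, nor whether the group on $\R^{34}$ has the Ize property.

\end{document}
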